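# A Short Proof of a Tight LP Guarantee for Assortment Optimization Under the Multivariate MNL Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider uncapacitated assortment optimization under the multivariate MNL model with two product categories, additive prices and arbitrary bundle weights. Chen, Li, Li, Zhao and Zhou (2022) rounded a linear programming relaxation of this problem to within a factor of 0.74, and showed that no rounding can guarantee more than 0.75. We give a short, self-contained proof of their guarantee that also raises it to 3/4, so the integrality gap is exactly 3/4. The proof draws one random price threshold and establishes one inequality for each bundle. The constant comes from completing a square. The resulting algorithm is deterministic and runs in polynomial time.

## 1. Introduction

A retailer who stocks two related categories, such as phones and cases, cannot plan them separately, because the appeal of a product depends on what it can be paired with. The multivariate MNL (MVMNL) model captures this dependence by giving each bundle its own preference weight. The weights make the assortment problem difficult: offering two profitable bundles also makes their cross combinations available, and these may be both cheap and popular.

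Chen et al. (2022) proved that the two-category problem is strongly NP-hard. Their main theorem is that an assortment earning at least 0.74 times the value of an LP relaxation can be found in polynomial time. This paper gives a simpler proof of that theorem, with the best possible constant for this relaxation.

### 1.1. Technical challenges and contributions

The proof of Chen et al. divides the bundles into a grid of price blocks. It bounds the performance of $K$ candidate assortments by a quadratic program in the weights and average prices of the blocks, and bounds that program in turn through a system of multiplier inequalities. The ratio 0.74 comes from a numerical search with $K=6$. Our contributions are the following.

**One inequality per bundle.** We compare each bundle's contribution to a random assortment directly with its contribution to the LP (Lemma 2). This removes the blocks, the quadratic program and the numerical search. The only structural fact we need is half-integrality, whose short proof is included.

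**The exact integrality gap.** A threshold distribution with two atoms and one uniform piece gives the ratio 3/4 (Theorem 2), which matches the known upper bound. This also improves on the $(\mathrm{Gap}-\varepsilon)$-approximation scheme of Chen et al., whose running time is exponential in $1/\varepsilon$.

**The guarantees for four and six candidates.** The same lemma gives the ratios that Chen et al. obtained for their particular four and six assortments (Theorem 3). This part is not needed for the main result.

### 1.2. Notations and Terminologies

We write $a^+=\max\{a,0\}$, and $\mathbf 1\{E\}$ for the indicator of an event $E$. Statements about running time assume rational input.

Section 2 discusses earlier work and the ideas we take from it. Section 3 states the problem, Section 4 contains all the proofs, and Section 5 concludes.

## 2. Literature review

We first discuss assortment optimization under logit models with multiple purchases, and then the sources of our tools.

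Tulabandhula et al. (2023) study a model in which bundles have bounded size. Jasin et al. (2024) obtain an FPTAS for an MVMNL model whose interactions depend only on product groups. He et al. (2026) give exact integer programming formulations for general families of bundles. El Housni et al. (2025) propose a tractable Markovian alternative, and their review reports the ratio 0.74 for the problem studied here. We know of no earlier improvement of that ratio or simplification of its proof.

The closest work is Chen et al. (2022). The relaxation, the use of its half-integral solutions and the instance in Theorem 1 are theirs. So is the idea of rounding the two categories with complementary price cutoffs. Our random threshold is a probabilistic form of their multipliers, which after normalization put mass about $\alpha/2$ on each extreme candidate when the target ratio is $\alpha$. What is new here is the direct argument of Lemma 2 and the distribution that attains 3/4.

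The remaining tools are classical. The relaxation combines the inequalities of McCormick (1976) with the transformation of Charnes and Cooper (1962), and half-integrality is due to Padberg (1989). Rounding many variables with a shared random threshold is a standard technique; see Bertsimas et al. (1999).

## 3. Choice Model and Assortment Optimization Problem

Let $N_+=\{0,1,\dots,n\}$ and $M_+=\{0,1,\dots,m\}$ index the two categories, where $0$ stands for buying nothing from a category. The prices are $p_i\ge0$ and $q_j\ge0$, with $p_0=q_0=0$. Bundle $(i,j)\in N_+\times M_+$ has price $s_{ij}=p_i+q_j$ and weight $u_{ij}\ge0$, with $u_{00}=1$. All sums below run over $N_+\times M_+$.

An assortment is a pair of binary vectors $(x,y)$ with $x_0=y_0=1$. A customer picks an offered bundle with probability proportional to its weight, so the expected revenue is

$$
\pi(x,y)=\frac{\sum u_{ij}s_{ij}x_iy_j}{\sum u_{ij}x_iy_j}.
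$$

The problem is to maximize $\pi$, and $\pi^*$ denotes the maximum. Since the denominator is positive,

$$
\pi(x,y)\ge\alpha\quad\Longleftrightarrow\quad\sum u_{ij}(s_{ij}-\alpha)x_iy_j\ge0. \tag{1}
$$

## 4. A 3/4-Approximation Based on the LP Relaxation

Let $Q$ be the polytope of triples $(x,y,z)$ with $x\in[0,1]^{N_+}$, $y\in[0,1]^{M_+}$, $x_0=y_0=1$ and

$$
(x_i+y_j-1)^+\le z_{ij}\le\min\{x_i,y_j\}\qquad\text{for all }(i,j)\in N_+\times M_+ .
$$

These constraints force $z_{ij}=x_iy_j$ whenever $x_i$ or $y_j$ is an integer. In particular, $z_{00}=1$, $z_{i0}=x_i$ and $z_{0j}=y_j$. Consequently

$$
r^*=\max_{(x,y,z)\in Q}\frac{\sum u_{ij}s_{ij}z_{ij}}{\sum u_{ij}z_{ij}} \tag{2}
$$

is an upper bound on $\pi^*$. The integrality gap, written $\mathrm{Gap}$, is the infimum of $\pi^*/r^*$ over instances with $r^*>0$.

Multiplying all variables by $w=1/\sum u_{ij}z_{ij}$ turns (2) into the linear program of Chen et al. Its feasible region and $Q$ are two cross-sections of the cone generated by $Q$, so their vertices correspond. Hence a vertex of $Q$ attaining $r^*$ can be computed in polynomial time.

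**Lemma 1 (Padberg 1989).** *At a vertex of $Q$, every $x_i$ and $y_j$ belongs to $\{0,\frac12,1\}$.*

*Proof of Lemma 1.* Write $z_{ij}=\lambda_{ij}\min\{x_i,y_j\}+(1-\lambda_{ij})(x_i+y_j-1)^+$ with $\lambda_{ij}\in[0,1]$. Replace each coordinate $a\in(0,1)$ of $(x,y)$ by $a+\varepsilon(a-\frac12)$, and recompute $z$ with the same $\lambda$. This preserves every equality of the form $x_i=y_j$ or $x_i+y_j=1$. For small $|\varepsilon|$, the new point therefore lies in $Q$ and is an affine function of $\varepsilon$. At a vertex this function must be constant, so every such $a$ equals $\frac12$. $\square$

The next result shows that 3/4 is the best constant one can hope for. It plays no role in the analysis of the algorithm, and we prove it only for completeness.

**Theorem 1 (Chen et al. 2022).** $\mathrm{Gap}\le\frac34$.

*Proof of Theorem 1.* Take $n=m=4$, with prices $\frac{3H}4,\frac34,\frac38,0$ in each category, where $H$ is large. Let $u_{14}=u_{41}=1/H$, $u_{23}=u_{32}=2$, and $u_{ij}=H$ when $i+j\ge6$. All other weights except $u_{00}$ are zero. For $i,j\ge1$, set $x_i=y_j=\frac12$ and $z_{ij}=\frac12\mathbf 1\{i+j=5\}$. This point gives $r^*\ge3/(3+1/H)$.

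Now fix an assortment and consider the sum in (1) with $\alpha=\frac34$. Bundle $(0,0)$ contributes $-\frac34$, each of the four bundles with $i+j=5$ contributes at most $\frac34$, and no other term is positive. So the sum is at most $\frac94$, and it is positive only if two bundles $(i,5-i)$ and $(k,5-k)$ with $i<k$ are offered. In that case $(k,5-i)$ is offered too, and it has weight $H$. Thus $\pi^*\le\frac34+\frac9{4H}$. Let $H\to\infty$. $\square$

### 4.1. Rounding with One Random Threshold

If $r^*=0$, every assortment is optimal. Otherwise, we rescale the prices so that $r^*=1$. From now on, $(x,y,z)$ is an optimal vertex of (2), so that

$$
\sum u_{ij}(s_{ij}-1)z_{ij}=0. \tag{3}
$$

#### Step I: rounding.

Fix a target ratio $\alpha\in(0,1)$. For $t\in[0,\alpha]$, define an assortment $(X(t),Y(t))$ by keeping the integral coordinates of $(x,y)$ and setting

$$
X_i(t)=\mathbf 1\{p_i\ge t\}\ \text{ if }x_i=\tfrac12,\qquad
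Y_j(t)=\mathbf 1\{q_j\ge\alpha-t\}\ \text{ if }y_j=\tfrac12. \tag{4}
$$

The two cutoffs add up to $\alpha$. Hence a bundle of two fractional products is never offered if its price is below the target.

#### Step II: one inequality per bundle.

**Lemma 2.** *Let $T$ be a random variable with values in $[0,\alpha]$ such that*

*(a) $T$ and $\alpha-T$ have the same distribution, and $\mathbb P(T=0)=\alpha/2$;*

*(b) every closed interval $I\subset(0,\alpha)$, of length $L$, satisfies*

$$
L\bigl(\alpha-2\,\mathbb P(T\in I)\bigr)\le\alpha(1-\alpha). \tag{5}
$$

*Then $\pi(X(t),Y(t))\ge\alpha$ for some value $t$ of $T$.*

*Proof of Lemma 2.* We claim that every bundle satisfies

$$
(s_{ij}-\alpha)\,\mathbb E[X_i(T)Y_j(T)]\ \ge\ \alpha\,(s_{ij}-1)\,z_{ij}. \tag{6}
$$

Multiplying (6) by $u_{ij}$, summing, and using (3) gives $\mathbb E\sum u_{ij}(s_{ij}-\alpha)X_i(T)Y_j(T)\ge0$. The lemma then follows from (1).

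To prove (6), write $s=s_{ij}$. If $x_i=0$ or $y_j=0$, both sides vanish. If $x_i=y_j=1$, then (6) reads $s-\alpha\ge\alpha s-\alpha$, which is true. By Lemma 1, two cases remain.

*One fractional coordinate.* By the symmetry in (a), we may assume that $x_i=\frac12$ and $y_j=1$. Then $z_{ij}=\frac12$, and the bundle is offered exactly when $T\le p_i$. We have

$$
(s-\alpha)\,\mathbf 1\{T\le p_i\}\ \ge\ s\,\mathbf 1\{T=0\}+T-\alpha .
$$

Indeed, this is an equality when $T=0$, it says $s\ge T$ when $0<T\le p_i$, and it says $\alpha\ge T$ when $T>p_i$. By (a), $\mathbb E T=\alpha/2$, so the right side has expectation $\alpha(s-1)/2$. This is (6).

*Two fractional coordinates.* The bundle is offered exactly when $\alpha-q_j\le T\le p_i$. This requires $s\ge\alpha$, so the left side of (6) is nonnegative, and we may assume $s>1$. The interval $I=[\alpha-q_j,\,p_i]$ then has length $L=s-\alpha>0$. Since $z_{ij}\le\frac12$, it suffices to show that $2L\,\mathbb P(T\in I)\ge\alpha(L+\alpha-1)$, which is (5) rearranged.

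If $I\subset(0,\alpha)$, this holds by (b). Otherwise, since $p_i\ge0$ and $\alpha-q_j\le\alpha$, the interval contains $0$ or $\alpha$. Then $\mathbb P(T\in I)\ge\alpha/2$, and the left side of (5) is nonpositive. $\square$

#### Step III: choice of the distribution.

**Theorem 2.** *For $\alpha=\frac34$, the best of the assortments (4) has revenue at least $\frac34r^*\ge\frac34\pi^*$. It can be found in deterministic polynomial time.*

*Proof of Theorem 2.* Let $T$ take each of the values $0$ and $\frac34$ with probability $\frac38$. Spread the remaining probability $\frac14$ uniformly over the middle half $W=[\frac3{16},\frac9{16}]$ of $[0,\frac34]$, where the density is then $\frac23$. Condition (a) is clear.

For (b), let $I\subset(0,\frac34)$ have length $L$, and note that $\alpha(1-\alpha)=\frac3{16}$. If $I\supseteq W$, the left side of (5) is $L/4\le\frac3{16}$. Otherwise, $I$ extends beyond $W$ on at most one side, so $\mathbb P(T\in I)\ge\frac23(L-\frac3{16})$. The left side of (5) is then at most

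$$
L\Bigl(1-\frac43L\Bigr)=\frac3{16}-\frac43\Bigl(L-\frac38\Bigr)^2\le\frac3{16}.
$$

Lemma 2 now gives the revenue bound.

As $t$ increases, each product changes status at most once, so (4) yields at most $n+m+1$ distinct assortments. To list them, sort the points $0$, $\alpha$, $p_i$ and $\alpha-q_j$ that lie in $[0,\alpha]$. Then evaluate (4) at these points and at the midpoints of consecutive ones. $\square$

Theorems 1 and 2 together determine the integrality gap.

**Corollary 1.** $\mathrm{Gap}=\frac34$.

### 4.2. Cases of Four and Six Candidates

Theorems 4 and 5 of Chen et al. obtain their guarantees from four or six fixed thresholds. Their candidates are exactly the assortments (4) at the values of $t$ listed below, so Lemma 2 covers these guarantees as well. We keep the normalization $r^*=1$.

**Theorem 3 (Chen et al. 2022).** *In each of the following cases, one of the listed values of $t$ satisfies $\pi(X(t),Y(t))\ge\alpha$:*

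*(i) $\alpha=\frac{5+\sqrt5}{10}$ and $t=0,\ 1-\alpha,\ 2\alpha-1,\ \alpha$;*

*(ii) $\alpha=0.74$ and $t=0,\ 0.256,\ 0.341,\ 0.399,\ 0.484,\ 0.74$.*

*Proof of Theorem 3.* Let $T$ take the listed values, in order, with probabilities $\frac\alpha2,\frac{1-\alpha}2,\frac{1-\alpha}2,\frac\alpha2$ in case (i), and $0.37,\,0.088,\,0.042,\,0.042,\,0.088,\,0.37$ in case (ii). Condition (a) holds.

For (b), extend $I$ to the open interval between the nearest atoms on its left and right. This leaves $\mathbb P(T\in I)$ unchanged, so it suffices to check (5) for open intervals whose endpoints are atoms. If neither endpoint is $0$ or $\alpha$, then $L\le1-\alpha$ and (5) is immediate. By symmetry, only the intervals $(0,t)$ remain.

In case (i), the left sides of (5) for these intervals are $\alpha(1-\alpha)$, $(2\alpha-1)^2=\frac15$ and $\alpha(3\alpha-2)$. None exceeds $\alpha(1-\alpha)=\frac15$. In case (ii), they are

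$$
0.256\cdot0.74,\quad 0.341\cdot0.564,\quad 0.399\cdot0.48,\quad 0.484\cdot0.396,\quad 0.74\cdot0.22 .
$$

None exceeds $\alpha(1-\alpha)=0.1924$. Lemma 2 applies in both cases. $\square$

## 5. Concluding remarks

The approximation guarantee for the two-category MVMNL model follows from a single inequality for each bundle, and sweeping one price threshold attains the integrality gap of the LP relaxation. The constant 3/4 is optimal relative to this LP, but we do not claim that it is optimal among all polynomial-time algorithms. Proving a better ratio would require a stronger upper bound on the optimal revenue, for example a semidefinite relaxation.
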